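# Exact Bright Solitons on the Surface of Finite-Depth Fluid on Both Sides of the Modulation Instability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the high-order nonlinear Schrödinger equation for gravity waves on a fluid of depth $h$, $k$ being the carrier wave number. Its known exact bright solitons are confined to $0.763\lesssim kh\lesssim1.222$, and they carry a wave-number shift that makes their carrier modulationally unstable. We prove that exact bright solitons exist at every $kh>0.763$, and that every unstable carrier supports infinitely many of them. At each depth just below the threshold $kh\approx1.363$ we also obtain solitons whose carrier and mean wave numbers both lie below the threshold. A soliton with unshifted carrier and small steepness $s$ can lie below the threshold by at most about $0.30\,s^2$ in $kh$, and this limit is sharp. The proofs allow for a fifth-order nonlinearity.

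---

A bright soliton is a localized wave packet in which nonlinearity compensates dispersive spreading. In optical fibers and many other media, such packets accompany the modulation instability of the carrier, whereas stable carriers support dark solitons [1,2]. For water waves the two regimes are separated by $kh\approx1.363$, where the cubic coefficient of the nonlinear Schrödinger equation (NLSE) changes sign [3]. Wave-tank experiments have produced bright solitons above this threshold [4] and dark solitons below it [5].

Near the threshold, terms of higher order become essential. The finite-depth analogue of Dysthe's equation [6] was obtained by Sedletsky [7], put in dimensionless form in Ref. [8], and carried one order further by Slunyaev [9]. Gandzha and Sedletsky [10] showed that this high-order NLSE (HONLSE) has bright solitons of the Potasek–Tabor type [11] for $0.763\lesssim kh\lesssim1.222$. At larger depths [8], or with the fifth-order nonlinearity included [12], only quasi-solitons were found. Chirped solitons near the threshold are known for Slunyaev's truncated model, which omits the third-order dispersion [9,13]. The instability of Stokes waves slightly below the threshold was proved in Ref. [14].

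The third-order dispersion is a singular perturbation, because it brings a soliton into resonance with a linear wave and generally makes it radiate [15]. For the NLSE with this term alone, numerical and asymptotic studies found two-humped states whose radiation cancels [16–19]. The dynamical mechanism was established by Mielke, Holmes, and O'Reilly [20] for reversible Hamiltonian systems with a given primary homoclinic orbit. Another rigorous approach to resonant solitary waves is to compute the exponentially small radiation amplitude [21].

Here we prove that the HONLSE has exact bright solitons throughout its range of applicability, and we determine how far they penetrate below the threshold. We borrow the idea of two-hump cancellation from Refs. [16–20]. Our argument requires no Hamiltonian structure, no primary soliton, and no knowledge of the radiation amplitude.

In the dimensionless variables of Ref. [10], the envelope $u(\chi,\tau)$ obeys

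$$
u_\tau=-a_1u_\chi-\tfrac{i}{2}u_{\chi\chi}+ia|u|^2u+a_3u_{\chi\chi\chi}-A|u|^2u_\chi-Bu^2u^*_\chi+iq|u|^4u. \tag{1}
$$

We have abbreviated $a\equiv a_{0,0,0}$, $A\equiv a_{1,0,0}$, and $B\equiv a_{0,0,1}$. The coefficients are real analytic functions of $D\equiv kh$. The model of Ref. [10] has $q=0$, while that of Ref. [12] has $q<0$ at the threshold. With

$$
y=\tanh^2D,\qquad t=D/\tanh D,\qquad n=2(1+y)t-1-(1-y)^2t^2,
$$

the formulas of Ref. [10] give

$$
\begin{aligned}
a_3&=\frac{3-3(1-y)t-3(1-y)(1+3y)t^2+(1-y)(3-2y+15y^2)t^3}{12\,[1-2(1-y)t+(1-y)(1+3y)t^2]},\\
a&=\frac{9+38y-7y^2-2(9-13y+23y^2-3y^3)t+(1-y)^2(9-10y+9y^2)t^2}{16y^2n},\\
A-B&=\frac{1}{32y^2n^2}\sum_{l=0}^5P_l\,t^l,
\end{aligned} \tag{2}
$$

where

$$
\begin{aligned}
P_0&=45+200y-47y^2+2y^3,\\
P_1&=-(243+189y+359y^2-89y^3+2y^4),\\
P_2&=2(261-202y+390y^2-168y^3+45y^4-6y^5),\\
P_3&=-2(1-y)(279-182y-102y^2+320y^3-137y^4+14y^5),\\
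P_4&=(1-y)^3(297+15y+5y^2-147y^3+22y^4),\\
P_5&=-(1-y)^5(63-32y-13y^2+6y^3).
\end{aligned}
$$

The coefficient $a$ is positive below the threshold $D_c\approx1.363$ and negative above it [3]. Direct substitution in the formulas of Ref. [10] gives, at $D_c$,

$$
a_3\approx0.210,\qquad A\approx0.664,\qquad B\approx-0.248,\qquad da/dD\approx-0.698. \tag{3}
$$

The wave steepness is $s=\max|u|/\sqrt c$, where the dimensionless phase speed is $c\approx1.88$ at $D_c$.

A factor $e^{i\kappa\chi}$ in $u$ changes the physical wave number to $k(1+\kappa)$. It replaces the dispersion coefficient $\frac12$ and the cubic coefficient $a$ by

$$
b_\kappa=\tfrac12-3a_3\kappa,\qquad a_\kappa=a-(A-B)\kappa. \tag{4}
$$

Accordingly, a small-amplitude carrier $\kappa$ is modulationally unstable if $b_\kappa a_\kappa<0$ and stable if $b_\kappa a_\kappa>0$.

By a bright soliton we mean a nonzero solution

$$
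u=U(\chi-V\tau)\,e^{i\kappa\chi-i\Omega\tau} \tag{5}
$$

for which $U$ and its derivatives decay exponentially at both ends. The characteristic polynomial of the linearized profile equation is real and at most cubic, so exponential decay requires exactly one pair of nonreal roots. We fix $\kappa$ in Eq. (5) by writing these roots as $\kappa\pm iK$, $K>0$. Then $U\sim\mathrm{const}\cdot e^{K\chi}$ and $U'/U\to K$ at $-\infty$, and

$$
V=a_1-\kappa+(3\kappa^2-K^2)a_3,\qquad \Omega=a_1\kappa-\tfrac12\kappa^2+a_3\kappa^3+b_\kappa K^2.
$$

With $\rho=|U|^2$, Eq. (1) becomes

$$
\Bigl(b_\kappa+ia_3\frac{d}{d\chi}\Bigr)(U''-K^2U)=a_\kappa\rho U+i(A\rho U'+BU^2U'^*)+q\rho^2U. \tag{6}
$$

We call $\kappa$ the carrier of the soliton. Its mean wave number is $\bar\kappa=\operatorname{Im}\int u^*u_\chi\,d\chi\big/\int|u|^2d\chi$, and its peak intensity is $\rho_{\max}$.

The solitons of Ref. [10] are $U=u_0\operatorname{sech}K\chi$. They satisfy $U''-K^2U=-2S\rho U$ with $S=K^2/|u_0|^2>0$, so Eq. (6) gives $a_\kappa=-2Sb_\kappa$. Their carrier is therefore never on the stable side. For instance, $\kappa\approx0.23$ at $kh=1.2$, which means $k(1+\kappa)h\approx1.48$.

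Our results are as follows. In (B) and (C) we assume that $q\le0$ at the threshold, and we put

$$
\Gamma_c=\Bigl[\tfrac1{12}(A+B)(3A-5B)-\tfrac23q\Bigr]_{D=D_c}\approx0.112-\tfrac23q. \tag{7}
$$

**(A)** *At any depth and for any $q$, each carrier with $b_\kappa a_\kappa<0$ supports a sequence of exact bright solitons with $K\to0$. Their amplitudes and rms spectral widths are $O(K)$. Such carriers exist at every $kh\ge1.22$. Together with Ref. [10], this gives exact bright solitons for $q=0$ at every $kh>0.763$.*

**(B1)** *For each small $K_0>0$ there is an interval $D_c-\eta<D<D_c$ at every depth of which Eq. (1) has an exact bright soliton with $\kappa=0$, and another with $\kappa<\bar\kappa<0$. Both have $K\le K_0$, and their peak intensities and rms spectral widths are $O(K_0)$.*

**(B2)** *For each $g<\Gamma_c$ there is a sequence of depths $D\to D_c$ and of exact bright solitons with $\kappa=0$, $K\to0$, and $\rho_{\max}\to0$, such that $a/\rho_{\max}\to g$. For $g>0$ these depths lie below the threshold.*

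**(C)** *Conversely, any sequence of bright solitons with $\kappa=0$, $K\to0$, and $\rho_{\max}\to0$ at depths $1\le D\le D_c$ satisfies $D\to D_c$ and $\limsup a/\rho_{\max}\le\Gamma_c$.*

We begin with (C). Dividing Eq. (6) by $b_\kappa$, we have

$$
W+i\varepsilon W'=N,\qquad W=U''-K^2U,\qquad N=\alpha\rho U+i(\beta\rho U'+\gamma U^2U'^*)+\delta\rho^2U, \tag{8}
$$

where $(\varepsilon,\alpha,\beta,\gamma,\delta)=(a_3,a_\kappa,A,B,q)/b_\kappa$. Let $j=\operatorname{Im}U^*U'$ and $E=|U'|^2-K^2\rho$. Then

$$
j'=\operatorname{Im}U^*W,\qquad E'=2\operatorname{Re}U'^*W,\qquad \operatorname{Re}U^*W=\tfrac12\rho''-E-2K^2\rho.
$$

Multiply Eq. (8) by $U^*$, $U'^*$, and $W^*$, take the imaginary, real, and imaginary parts, respectively, and integrate from $-\infty$. Every solution that decays at $-\infty$ is found to satisfy

$$
j+\varepsilon\bigl(\operatorname{Re}U^*W-\tfrac12E\bigr)=\tfrac14(\beta+\gamma)\rho^2, \tag{9}
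$$

$$
E=2\varepsilon(\operatorname{Im}U'^*W-K^2j)+\tfrac12\alpha\rho^2+\tfrac13\delta\rho^3+2\gamma\int j\,d\rho, \tag{10}
$$

$$
\begin{aligned}
\tfrac12\varepsilon|W|^2={}&-(\alpha\rho+\delta\rho^2)j+\tfrac12(\beta-\gamma)\rho E+\tfrac14\gamma\rho'^2\\
&+\int\bigl[(\alpha+2\delta\rho)j-\tfrac12(\beta+\gamma)E-2\gamma K^2\rho\bigr]d\rho.
\end{aligned} \tag{11}
$$

Here and below, $C$ denotes various positive constants.

Let the five coefficients of Eq. (8) be bounded. Consider the rising flank of a soliton, from $-\infty$ to the first zero of $\rho'$, where $\rho=\rho_1\le\rho_{\max}$. On this flank $\mu=(K^2+|\alpha|\rho+\rho^2)^{1/2}$ increases to a value $\mu_1$, which we assume to be small. The supremum $M$ of $|U'|^2/(\rho\mu^2)$ over the flank is finite and at least 1, since this ratio tends to 1 at $-\infty$. By its definition,

$$
|E|\le2M\rho\mu^2,\qquad |j|\le M^{1/2}\rho\mu,\qquad \rho'^2\le4M\rho^2\mu^2.
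$$

Since $\rho\le\mu$, Eq. (11) yields $|\varepsilon W|^2\le CM\rho\mu^3$. Equation (10) then yields $M\le C(1+M^{1/2}+M\mu_1^{1/2})$, so $M\le C$. Inserting these bounds in Eqs. (9) and (10), we get

$$
\begin{aligned}
j&=\tfrac14(\beta+\gamma)\rho^2+O(\rho\mu^{3/2}),\\
|U'|^2&=K^2\rho+\tfrac12\alpha\rho^2+\bigl[\tfrac13\delta+\tfrac16\gamma(\beta+\gamma)\bigr]\rho^3+O(\rho\mu^{5/2}).
\end{aligned}
$$

At the end of the flank $|U'|^2=j^2/\rho$. Every small soliton therefore obeys the amplitude–width relation

$$
K^2+\tfrac12\alpha\rho_1-\Gamma\rho_1^2=O(\mu_1^{5/2}),\qquad \Gamma=\tfrac1{48}(\beta+\gamma)(3\beta-5\gamma)-\tfrac13\delta. \tag{12}
$$

For $\kappa=0$ and $a\ge0$, Eq. (12) implies $a[1-o(1)]\le[\Gamma+o(1)]\rho_1$. Hence $a\to0$, $D\to D_c$, and $\Gamma\to\Gamma_c>0$. This proves (C).

We turn to existence. The substitution $U=\sqrt I\,\psi(x)$, $x=K\chi$, with a constant $I>0$, gives Eq. (8) for $\psi$ with $K$ replaced by 1 and

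$$
\varepsilon=\frac{a_3K}{b_\kappa},\qquad p\equiv(\alpha,\beta,\gamma,\delta)=\frac1{b_\kappa}\Bigl(\frac{a_\kappa I}{K^2},\frac{AI}{K},\frac{BI}{K},\frac{qI^2}{K^2}\Bigr). \tag{13}
$$

From now on, $\varepsilon$, $p$, $\Gamma$, $\rho$, $W$, and $N$ refer to this rescaled equation. The reflection $x\to-x$ changes the signs of $\varepsilon$, $\beta$, and $\gamma$, so we may take $\varepsilon\ge0$.

We call $p$ admissible if $\Gamma>0$, or if $\alpha<0$ and $\Gamma>-\alpha^2/16$. For admissible $p$ and $\varepsilon=0$, Eqs. (9) and (10) lead to the known chirped soliton [9,13,15] $\psi_0=\rho_0^{1/2}e^{i\varphi}$, where

$$
\rho_0=\Bigl[\bigl(\tfrac1{16}\alpha^2+\Gamma\bigr)^{1/2}\cosh2x-\tfrac14\alpha\Bigr]^{-1},\qquad \varphi'=\tfrac14(\beta+\gamma)\rho_0,\qquad\varphi(0)=0. \tag{14}
$$

The following lemma reduces the case $\varepsilon>0$ to the intermediate value theorem.

**Lemma.** *Let $\mathcal P$ be a compact set of admissible $p$, and let $\varepsilon_0$ be small enough. On $\mathcal P\times(0,\varepsilon_0]$ there are a real analytic function $d$ and continuous functions $T\ge1$ and $f$, with values in $\mathbb R\cup\{+\infty\}$, such that*

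$$
f=\frac{2T}{\varepsilon}+O(1),\qquad C^{-1}e^{-2T}\le|d|\le C\varepsilon^{-1/2}e^{-3T/4}. \tag{15}
$$

*If $f=\infty$ or $f\in2\pi\mathbb Z$, the rescaled equation has an exponentially localized solution $\psi$. It has one hump in the first case. In the second case it has two humps, and $\psi(T+x)=\psi^*(T-x)$ up to a constant phase. In both cases $\|\psi-\psi_0\|_{H^1(-\infty,T)}\to0$ as $\varepsilon\to0$, uniformly on $\mathcal P$.*

To prove the lemma, we introduce $X=(z_+,z_-,w)$ by

$$
w=\frac{\varepsilon W}{1+\varepsilon^2},\qquad\psi=z_++z_--\varepsilon w,\qquad\psi'=z_+-z_--iw.
$$

The equation takes the form

$$
z_\pm'=\pm z_\pm\pm\frac{N}{2(1\pm i\varepsilon)},\qquad w'=\frac{i}{\varepsilon}w-\frac{iN}{1+\varepsilon^2}, \tag{16}
$$

so $w$ is the amplitude of the resonant wave. The system is invariant under phase rotations. It is also invariant under $X(x)\to RX(-x)$, where $R(z_+,z_-,w)=(z_-^*,z_+^*,w^*)$. Identity (9) becomes

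$$
2\operatorname{Im}\bigl[(1+i\varepsilon)z_+z_-^*\bigr]=\tfrac12\varepsilon(1+\varepsilon^2)|w|^2+\tfrac14(\beta+\gamma)|\psi|^4. \tag{17}
$$

All estimates below are uniform on $\mathcal P$.

First, we follow the leading hump. Let $X_0=\frac12(\psi_0+\psi_0',\,\psi_0-\psi_0',\,0)$, and let $X$ be the solution of Eq. (16) with the same leading asymptotics $(\mathrm{const}\cdot e^x,0,0)$ at $-\infty$. For large negative $x$ it is obtained from the variation-of-constants formula by contraction in the norm $\sup e^{-x}|X|$. The contraction is uniform in $\varepsilon$ because $|e^{ix/\varepsilon}|=1$. The solution depends analytically on $(p,\varepsilon)$, and $z_-=O(e^{3x})$.

Fix $L>0$. As long as $|X|\le Ce^x$ on $x\le L$, we integrate by parts in

$$
w(x)=-\frac{i}{1+\varepsilon^2}\int_{-\infty}^xe^{i(x-\xi)/\varepsilon}N\,d\xi
$$

and use $\psi''=\psi+(1+\varepsilon^2)w/\varepsilon$. This gives $|w|\le C\varepsilon e^{3x}+C\int_{-\infty}^xe^{2\xi}|w|\,d\xi$. Gronwall's inequality, applied to $w$ and then to $z_\pm-z_{0\pm}$, yields

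$$
|w|\le C_L\varepsilon e^{3x},\qquad|X-X_0|\le C_L\varepsilon e^x\qquad(x\le L). \tag{18}
$$

For small $\varepsilon$, this extends the assumed bound to all $x\le L$.

The function $H=|z_+|^2-|z_-|^2$ is $C^1$-close to $\rho_0'/2$ on bounded intervals, so it has a simple zero near $x=0$. After a shift and a phase rotation, both $O(\varepsilon)$ and analytic in the parameters, we may assume that $z_+(0)=z_-^*(0)$. We define

$$
d=\operatorname{Im}w(0)=O(\varepsilon),
$$

and we let $T$ be the first positive zero of $H$, with $T=\infty$ if there is none. For any fixed $L$, we have $T>L$ when $\varepsilon$ is small.

Second, we follow the solution into the trough behind the hump. Suppose that $H\le0$ and $|X|\le r$, with $r$ small. Since $|\psi|\le2|z_-|+\varepsilon|w|$, Eq. (17) gives $\varepsilon|w|^2\le C|z_-|^2$. Hence $|\psi|\le C|z_-|$ and $|N|\le Cr|z_-|^2$. From Eq. (16),

$$
z_-'=-\bigl[1+O(r|z_-|)\bigr]z_-,\qquad \bigl||w|'\bigr|\le Cr|z_-|^2,\qquad H'\ge|z_-|^2>0.
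$$

Choose $L_0$ so that $|X(L_0)|\le r/10$ for small $\varepsilon$. These relations keep $|X|<r$ on $[L_0,T)$ and show that $\arg z_-$ changes there by less than 1. They also give

$$
|z_+|+|z_-|+|\psi|+\varepsilon^{1/2}|w|\le Ce^{-3x/4}\qquad(0\le x<T). \tag{19}
$$

If $T=\infty$, the solution is already a soliton. If $T<\infty$, it is a simple zero of $H$ and depends continuously on the parameters.

Third, we find the phase of $w$ in the trough. The reflected solution $X^s(x)=RX(-x)$ satisfies, for $x\ge0$,

$$
C^{-1}e^{-x}\le|z^s_-|\le Ce^{-x},\qquad|z_+^s|\le Ce^{-3x},\qquad|w^s|\le C\varepsilon e^{-3x}. \tag{20}
$$

The difference $Y=X-X^s=(Y_+,Y_-,Y_w)$ starts from $Y(0)=(0,0,2id)$. In the difference $N-N^s$ we first replace $\psi'$ by $\psi^{s\prime}$, and then $\psi$ by $\psi^s$. Since $N$ is affine in $\psi'$ and $\psi'^*$, Eqs. (19) and (20) give

$$
N-N^s=\beta|\psi|^2Y_w-\gamma\psi^2Y_w^*+O\bigl(e^{-3x/2}(|Y_+|+|Y_-|+\varepsilon|Y_w|)\bigr) \tag{21}
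$$

on $[0,T)$. The quantity $e^{-x}(|Y_+|+|Y_-|)+|Y_w|$ therefore grows at a relative rate not exceeding $Ce^{-x/2}$, and

$$
|Y_\pm|\le C|d|e^x,\qquad|Y_w|\le C|d|. \tag{22}
$$

For $d\ne0$, put $v=e^{-ix/\varepsilon}Y_w/(2d)$. Then $v(0)=i$ and $|v'|\le Ce^{-x/2}$. On a fixed interval $[0,L]$, the first two terms of Eq. (21) are products of $e^{\pm ix/\varepsilon}$ with amplitudes whose derivatives are $O(|d|)$. Integration by parts and Gronwall's inequality show that $Y_\pm=O(\varepsilon|d|)$ there. Consequently,

$$
v'=-i\beta\rho_0v+i\gamma\psi^2v^*e^{-2ix/\varepsilon}+O(\varepsilon).
$$

Another integration by parts shows that the oscillating term contributes only $O(\varepsilon)$ to $v$. We now take $L$ large and then $\varepsilon$ small. Using $|v'|\le Ce^{-x/2}$ beyond $L$, we obtain

$$
|v(x)-v_\infty|\le\tfrac14\quad(L\le x<T),\qquad v_\infty=i\exp\Bigl(-i\beta\int_0^\infty\rho_0\,dx\Bigr). \tag{23}
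$$

Thus $|w|\ge|d|-Ce^{-3x}$ on $[L,T)$, and Eq. (19) gives the upper bound on $|d|$ in Eq. (15). If $T$ is finite, the equality $|z_+(T)|=|z_-(T)|$ and Eqs. (20) and (22) give

$$
e^{-T}\le Ce^{-3T}+C|d|e^T.
$$

Since $T>L$ is large, the lower bound follows. In particular, $T=\infty$ exactly when $d=0$, and $T$ is continuous there too. Moreover, $w^s(T)=O(e^{-T}|d|)$, so

$$
w(T)=2d\,e^{iT/\varepsilon}\zeta,\qquad|\zeta-v_\infty|\le\tfrac12. \tag{24}
$$

Finally, for finite $T$ we consider the following nonzero quantity at $x=T$:

$$
\Phi=w^2z_+^*z_-^*=4d^2e^{2iT/\varepsilon}\,\zeta^2\,\frac{z_-^{*2}}{|z_-|^2}\,(z_+z_-^*)^*.
$$

Each of $\zeta$, $z_-(T)$, and $z_+z_-^*$ has a bounded argument that is continuous in the parameters. For $\zeta$ this follows from Eq. (24). The argument of $z_-(T)$ differs by less than 2 from that of $z_{0-}(L_0)$, which is an explicit continuous function of $p$. For the last quantity, Eq. (17) gives $\operatorname{Im}[(1+i\varepsilon)z_+z_-^*]\ge-C|z_-|^4$, whereas $|z_+z_-^*|=|z_-|^2$. Hence $(1+i\varepsilon)z_+z_-^*$ never lies on the negative imaginary axis.

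It follows that $\Phi$ has a continuous argument $f=2T/\varepsilon+O(1)$. We put $f=\infty$ where $T=\infty$.

Suppose that $f\in2\pi\mathbb Z$, and rotate the phase so that $z_+z_->0$ at $T$. Then $z_+=z_-^*$, and $\Phi>0$ makes $w$ real. Thus $RX(T)=X(T)$. By uniqueness $X(T+x)=RX(T-x)$, so the solution decays at both ends.

The $H^1$ convergence follows from Eqs. (18) and (19), because $|w|\le C\min(\varepsilon,\varepsilon^{-1/2}e^{-3x/4})$ on $[0,T)$, which tends to zero in $L^2$. The lemma is proved.

The lemma has an immediate consequence. Along any continuous path with $p\in\mathcal P$ and $\varepsilon\to0$, the function $f$ tends to infinity. Every final segment of the path therefore contains a point where $f=\infty$ or $f\in2\pi\mathbb Z$. The path thus contains a sequence of solitons with $\varepsilon\to0$. By the $H^1$ convergence and the symmetry about $T$, their rescaled peak intensity, mean wave number, and spectral width approach those of $\psi_0$.

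To prove (A), we fix $D$ and $\kappa$ and take $I=K^2$. As $K\to0$, we have $\varepsilon\to0$ and $p\to(a_\kappa/b_\kappa,0,0,0)$, which is admissible when $b_\kappa a_\kappa<0$. This gives the required sequence. If $a_3=0$, Eq. (14) is itself exact.

It remains to find an unstable carrier. Above the threshold, $\kappa=0$ will do. In general, the product of the affine functions (4) takes negative values whenever they are not proportional, that is, whenever $A-B\ne6a_3a$. For $1.22\le D\le D_c$ we have

$$
0.70\le y\le0.77,\qquad1.45\le t\le1.56,\qquad3.7\le n\le4.42.
$$

On this rectangle $P_0\ge162$, $P_1\ge-562$, $P_2\ge525$, $P_3\ge-109$, and $P_4+P_5t\ge0$. Hence

$$
A-B\ge\frac{162-562t+525t^2-109t^3}{371}\ge\frac{118}{371}>0.31.
$$

The numerator of $a$ in Eq. (2) decreases in both $y$ and $t$ and is below 4, so $0\le a<0.14$. The numerator of $a_3$ is at most $3-0.69t-2.28t^2+2.69t^3<6.6$, and its denominator is at least $12(1-0.6t+0.76t^2)>20.7$. Therefore $a_3<0.32$ and $6a_3a<0.27<A-B$. This completes the proof of (A).

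Statement (A) also applies at $kh=1.2$ with $\kappa\approx0.23$ and $q\ne0$. Exact solitons thus exist in the setting where Ref. [12] found quasi-solitons.

To prove (B2), we take $\kappa=0$ and $I=K$, and fix a real number $\alpha$. We let the depth vary with $K$ according to $a(D)=\alpha K/2$, which is possible by Eq. (3). Then $p=(\alpha,2A,2B,2q)$ and $\Gamma\to\Gamma_c>0$, so the path is admissible for either sign of $\alpha$. Its solitons have $\rho_{\max}/K\to\rho_0(0)$, where $1+\frac12\alpha\rho_0(0)-\Gamma_c\rho_0(0)^2=0$. Consequently,

$$
\frac{a}{\rho_{\max}}\to\frac{\alpha}{2\rho_0(0)}=\Gamma_c-\frac1{\rho_0(0)^2}.
$$

As $\alpha$ runs over the real line, $\rho_0(0)$ takes all positive values. Every $g<\Gamma_c$ is therefore attained.

To prove (B1), we take $I=K$ and $\kappa=\lambda K$, with $\lambda$ fixed. At $D=D_c$, the parameters $p$ tend as $K\to0$ to an admissible point with $\alpha=-2(A-B)\lambda$ and $\Gamma=\Gamma_c$. Let $\mathcal P$ be a small compact neighborhood of this point, and let $K_0$ be small. For any $K_1\in(0,K_0)$, we have $p\in\mathcal P$ for all $K\in[K_1,K_0]$ once $D$ is close enough to $D_c$.

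For each $K\in(0,K_0]$, the function $d(K,D)$ is analytic in $D$ near $D_c$. Choose $K_2\in(0,K_0]$ at which its order of vanishing $m$ at $D_c$ is least. There are three cases.

If $m=\infty$, then $d(K_2,D)\equiv0$ near $D_c$, which gives a soliton at each nearby depth.

If $m=0$, then $f(K_2,D)$ is bounded near $D_c$. Since $f\ge2/\varepsilon-C$, we can choose $K_1$ so small that $f(K_1,D)>f(K_2,D)+2\pi$ at all nearby depths.

If $0<m<\infty$, we take $K_1=K_2/4$. The corresponding values of $\varepsilon$ satisfy $\varepsilon_1<\varepsilon_2/3$. With $\Lambda=-\ln|D-D_c|$, Eq. (15) gives

$$
T(K_2,D)\le\tfrac43m\Lambda+C,\qquad T(K_1,D)\ge\tfrac12m\Lambda-C,
$$

where the constants may now depend on $K_2$. Hence

$$
f(K_1,D)-f(K_2,D)\ge\frac{m\Lambda}{3\varepsilon_2}-C,
$$

which exceeds $2\pi$ for all $D\ne D_c$ close enough to $D_c$.

In the last two cases, the intermediate value theorem gives a soliton with $K_1\le K\le K_2$ at every depth of an interval $D_c-\eta<D<D_c$. The choice $\lambda=0$ gives the first soliton of (B1).

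For the second soliton we need the mean wave number. By Eq. (14) and the lemma, $\bar\kappa/K$ is arbitrarily close, for small $\mathcal P$ and $K_0$, to

$$
\lambda+\tfrac12(A+B)\langle\rho_0\rangle,\qquad\langle\rho_0\rangle=\int\rho_0^2\,dx\Big/\int\rho_0\,dx. \tag{25}
$$

This exceeds $\lambda$, because $A+B>0$. Now let $\lambda\to-\infty$, so that $\alpha\to+\infty$ and $\rho_0(0)\sim\alpha/(2\Gamma_c)$. We can write

$$
\frac{\rho_0(x)}{\rho_0(0)}=\frac{1-\cos\theta}{\cosh2x-\cos\theta},\qquad\cos\theta=\frac{\alpha}{(\alpha^2+16\Gamma_c)^{1/2}},
$$

with $\theta\to0$. In the variable $\xi=2x/\theta$, this profile converges to $1/(1+\xi^2)$ and is dominated by it. Thus $\langle\rho_0\rangle\sim\rho_0(0)/2$, and expression (25) is asymptotic to

$$
\lambda\Bigl[1-\frac{A^2-B^2}{4\Gamma_c}\Bigr]=\frac{\lambda}{\Gamma_c}\Bigl[-\tfrac16B(A+B)-\tfrac23q\Bigr].
$$

The last bracket is positive by Eq. (3) and $q\le0$. A fixed, sufficiently negative $\lambda$ therefore gives $\kappa<\bar\kappa<0$, and (B1) is proved. For these solitons both $k(1+\kappa)h$ and $k(1+\bar\kappa)h$ are smaller than $D_c$.

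Statements (B2) and (C) together fix the boundary of existence of small bright solitons with unshifted carrier:

$$
D_c-kh\le\Bigl(\frac{\Gamma_c}{|da/dD|}+o(1)\Bigr)\max|u|^2. \tag{26}
$$

The constant cannot be lowered. For $q=0$, the right-hand side is approximately $0.16\max|u|^2\approx0.30\,s^2$. At the steepness $s=0.12$ of the experiments in Ref. [5], this leading-order value is about $0.004$. The fifth-order nonlinearity enters Eq. (7) at the same order, and a negative $q$ widens the admissible layer.

In summary, the HONLSE has exact bright solitons at all depths $kh>0.763$, including the previously open ranges $1.222<kh<1.363$ and $kh\ge1.363$. Just below the threshold they exist on modulationally stable carriers, within the sharp limit (26). Each soliton constructed here is close to one copy of profile (14) or to two widely separated copies, and the proof does not decide which case occurs. The results concern the envelope equation (1). The stability of these solitons and their counterparts in the full Euler equations are not addressed.

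---

[1] Yu. S. Kivshar and G. P. Agrawal, *Optical Solitons: From Fibers to Photonic Crystals* (Academic Press, 2003).

[2] V. E. Zakharov and L. A. Ostrovsky, Physica D **238**, 540 (2009).

[3] H. Hasimoto and H. Ono, J. Phys. Soc. Jpn. **33**, 805 (1972).

[4] H. C. Yuen and B. M. Lake, Phys. Fluids **18**, 956 (1975).

[5] A. Chabchoub *et al.*, Phys. Rev. Lett. **110**, 124101 (2013).

[6] K. B. Dysthe, Proc. R. Soc. Lond. A **369**, 105 (1979).

[7] Yu. V. Sedletsky, JETP **97**, 180 (2003).

[8] I. S. Gandzha, Yu. V. Sedletsky, and D. S. Dutykh, Ukr. J. Phys. **59**, 1201 (2014).

[9] A. V. Slunyaev, JETP **101**, 926 (2005).

[10] I. S. Gandzha and Yu. V. Sedletsky, arXiv:1501.06902.

[11] M. J. Potasek and M. Tabor, Phys. Lett. A **154**, 449 (1991).

[12] I. S. Gandzha and Yu. V. Sedletsky, arXiv:1511.03590.

[13] R. H. J. Grimshaw and S. Y. Annenkov, Stud. Appl. Math. **126**, 409 (2011).

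[14] M. Berti, A. Maspero, and P. Ventura, arXiv:2306.13513.

[15] V. I. Karpman, J. J. Rasmussen, and A. G. Shagalov, Phys. Rev. E **64**, 026614 (2001).

[16] T. R. Akylas and T. J. Kung, J. Fluid Mech. **214**, 489 (1990).

[17] M. Klauder, E. W. Laedke, K. H. Spatschek, and S. K. Turitsyn, Phys. Rev. E **47**, R3844 (1993).

[18] D. C. Calvo and T. R. Akylas, Physica D **101**, 270 (1997).

[19] J. Yang and T. R. Akylas, Stud. Appl. Math. **111**, 359 (2003).

[20] A. Mielke, P. Holmes, and O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992).

[21] I. Baldomá, M. Guardia, and D. E. Pelinovsky, arXiv:2412.01563.
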